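# Overdamping of Dipole Oscillations in Fermionic Mixtures with Different Trapping Frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dipole modes of a trapped $N$-component fermionic mixture with arbitrary trapping frequencies, populations and inter-species drag. The number of real eigenvalues of the small oscillations matrix is bounded from both sides through the spectrum of a symmetric $N\times N$ matrix. We then determine how different the trapping frequencies must be for all dipole modes to be overdamped. The least ratio $\rho_N$ between the largest and smallest frequency is $3+2\sqrt2$ for two components and $3\sqrt3$ for three, where we find the whole allowed region of frequencies. For $N\ge4$ we prove that $\pi^2/[2\ln(36N)]\le\ln\rho_N\le\pi^2/[2\ln(N/3)]$. For nearly equal frequencies we obtain, for every $N$, the largest possible damping of the least damped mode.

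## I. Introduction

Dipole oscillations give direct access to the friction between the components of an ultracold mixture. With two components in the same trap, collisions damp the relative motion and eventually overdamp it [1], while the center of mass oscillates freely by the Kohn theorem [2]. The crossover to hydrodynamics has been studied in Fermi-Fermi and Bose-Fermi mixtures [3–5]. The splitting of an oscillating mode into two purely exponential ones was recently observed in a two-species Fermi gas with widely different trapping frequencies [6].

Chiacchiera, Macrì and Trombettoni [7] derived the center of mass equations of a general mixture from the Boltzmann equation, and classified their solutions by the number of real eigenvalues. They computed this number with the Sturm algorithm for two components, and for three components with equal frequencies. For two components with a frequency ratio near $32$ they found a narrow region where all eigenvalues are real, and they remarked that this can also happen with more components. They did not determine which frequencies allow such *complete overdamping*.

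The theory of vibrations provides sufficient conditions for overdamping [8,9], as well as the number of overdamped modes at very strong friction [10]. These results do not settle the question. Momentum conservation makes the damping matrix singular, so that at very strong friction one mode always oscillates. The closest result is that of Arnold, Gendelman and Zharnitsky [11]: for two oscillators, the damping matrix that produces a fourfold real eigenvalue ceases to be positive definite at the frequency ratio $3+2\sqrt2$.

Our goal is to extend the classification of Ref. [7] to any number of components with any frequencies, and to find when complete overdamping is possible. The main step replaces the $2N\times2N$ small oscillations matrix by an $N\times N$ matrix whose singular values lie between the smallest and largest trapping frequency. The problem then becomes geometrical: one has to find how far such a matrix can rotate a vector.

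The paper is organized as follows. Section II recalls the equations of motion and the case of equal frequencies. In Section III we bound the number of real eigenvalues and the damping of each mode. Section IV solves the problem of complete overdamping for two and three components, and Section V treats many components. Our conclusions are in Section VI, and the longer derivations are in the Appendices.

## II. Small oscillations of a multi-component mixture

Let the component $\alpha=1,\dots,N$ have $N_\alpha$ atoms, total mass $M_\alpha$ and trapping frequency $\omega_\alpha$ along the direction of motion. With a Gaussian ansatz [12], the linearized Boltzmann equation gives for the centers of mass [7]

$$
M_\alpha(\ddot x_\alpha+\omega_\alpha^2x_\alpha)=-\sum_{\gamma\ne\alpha}w_{\alpha\gamma}(\dot x_\alpha-\dot x_\gamma). \tag{1}
$$

Here $w_{\alpha\gamma}=N_\alpha N_\gamma\mu_{\alpha\gamma}/\tau_{\alpha\gamma}$, where $\mu_{\alpha\gamma}$ is the reduced mass and $\tau_{\alpha\gamma}$ is the collision parameter of Ref. [7]. Fermi statistics changes only the values of $\tau_{\alpha\gamma}$. All our results refer to Eq. (1), with $M_\alpha>0$ and $w_{\alpha\gamma}=w_{\gamma\alpha}\ge0$ regarded as free parameters.

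In terms of $q_\alpha=\sqrt{M_\alpha}\,x_\alpha$ one has $\ddot q+D\dot q+\Omega^2q=0$, with $\Omega=\mathrm{diag}(\omega_\alpha)$ and

$$
D_{\alpha\gamma}=-\frac{w_{\alpha\gamma}}{\sqrt{M_\alpha M_\gamma}}\quad(\alpha\neq\gamma),\qquad D_{\alpha\alpha}=\sum_{\gamma\ne\alpha}\frac{w_{\alpha\gamma}}{M_\alpha}. \tag{2}
$$

The drag matrix $D$ is positive semidefinite and annihilates the vector $u_\alpha=\sqrt{M_\alpha}$. We denote its eigenvalues by $d_1\ge\dots\ge d_N=0$. Conversely, every real symmetric matrix with non-positive off-diagonal entries and a null vector with positive entries has the form (2). We call such matrices *admissible*.

The eigenvalues of the small oscillations matrix are $\lambda=-z$, where $z$ is a root of

$$
\det Q(z)=0,\qquad Q(z)\equiv z^2-zD+\Omega^2. \tag{3}
$$

Taking the expectation value of $Q(z)$ in a null vector shows that $z\neq0$ and $\mathrm{Re}\,z\ge0$. We write $2r$ for the number of real roots, counted with multiplicity. Complete overdamping means $r=N$.

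Each pair of complex conjugate roots is one mode, with damping ratio $\zeta=\mathrm{Re}\,z/|z|$. The real roots count as $r$ modes with $\zeta=1$. We order the modes so that $\zeta_1\ge\dots\ge\zeta_N$, and define

$$
\rho\equiv\omega_{\max}/\omega_{\min}\equiv e^{2h}.
$$

### A. Equal trapping frequencies

If $\Omega=\omega$, the eigenvectors of $D$ decouple the equations, as is well known. Equation (3) factorizes into $z^2-d_kz+\omega^2=0$, so that

$$
\zeta_k=\min\{1,\,d_k/2\omega\}. \tag{4}
$$

Thus $r$ is the number of $d_k\ge2\omega$, and $d_N=0$ gives the Kohn mode.

## III. Mixtures with different trapping frequencies

When $D$ and $\Omega$ do not commute, the following reduction takes the place of the decoupling. We prove in Appendix A that there are an $N\times N$ matrix $X$ and a Hermitian matrix $F\ge1$ with these properties:

- (a) $D=F^{1/2}(X+X^\dagger)F^{1/2}$.
- (b) The singular values of $X$ lie in $[\omega_{\min},\omega_{\max}]$, and $|\det X|=\det\Omega$.
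- (c) The eigenvalues of $X$ are the $N-r$ roots with $\mathrm{Im}\,z>0$, together with $r$ positive numbers.
- (d) If $r=N$, then $X$ and $F$ are real.

We define the angle between two vectors by $\cos\angle(x,y)=\mathrm{Re}\,x^\dagger y/(|x||y|)$, and introduce the constants

$$
c_k\equiv\frac1k\sum_{j=1}^k\left|\cot\frac{(2j-1)\pi}{2k}\right|. \tag{5}
$$

The first values are $c_1=0$, $c_2=1$, $c_3=2/\sqrt3$ and $c_4=\sqrt2$. In Appendix B we show that a $k\times k$ matrix $X$ with singular values in $[\omega_{\min},\omega_{\max}]$, whose eigenvalues have arguments in $[0,\vartheta]$ with $\vartheta\le\pi/2$, obeys

$$
\angle(x,Xx)\le\vartheta+(1+c_k)h\qquad\text{for all }x\ne0. \tag{6}
$$

### A. Number of real eigenvalues

Equation (4) generalizes as follows: whenever $d_k\le2\omega_{\min}$,

$$
\arcsin\zeta_k\le\arcsin\frac{d_k}{2\omega_{\min}}+(1+c_k)h. \tag{7}
$$

To prove this, set $\chi=\arccos\zeta_k+(1+c_k)h$. If $\chi\ge\pi/2$, Eq. (7) is immediate. Otherwise, restrict $X$ to a $k$-dimensional invariant subspace belonging to its $k$ eigenvalues of smallest argument. The restriction still has singular values in $[\omega_{\min},\omega_{\max}]$. For $x$ in this subspace and $y=F^{-1/2}x$, properties (a)–(c) and Eq. (6) give

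$$
y^\dagger Dy=2\,\mathrm{Re}\,x^\dagger Xx\ge2\omega_{\min}|x|^2\cos\chi\ge2\omega_{\min}|y|^2\cos\chi .
$$

By the minimax principle $d_k\ge2\omega_{\min}\cos\chi$, which is Eq. (7).

The number of real roots is then controlled from both sides:

$$
\begin{aligned}
d_k>2\omega_{\max}\quad&\Longrightarrow\quad r\ge k,\\
d_k<2\omega_{\min}\cos[(1+c_k)h]\quad&\Longrightarrow\quad r<k,
\end{aligned} \tag{8}
$$

where the second line assumes $(1+c_k)h<\pi/2$ and follows from Eq. (7).

The first line follows from a standard argument. The matrix $Q(z)$ is positive definite at $z=0$ and at large $z$, whereas $Q(\omega_{\max})\le\omega_{\max}(2\omega_{\max}-D)$ has at least $k$ negative eigenvalues. Each of its $k$ lowest eigenvalues therefore vanishes at least twice, and the multiplicity of a root is at least the dimension of the kernel of $Q$.

As $h\to0$ the two thresholds in Eq. (8) coincide. Section V will show that the coefficient $1+c_k$ is optimal up to an additive constant independent of $k$.

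### B. Damping of the Kohn mode

For $k=N$, Eq. (7) gives a quantitative form of the Kohn theorem. Whatever the populations and interactions, there is a mode with

$$
\arcsin\zeta_N\le(1+c_N)h. \tag{9}
$$

For nearly equal frequencies the best constant can be found exactly. We show in Appendix C that, at fixed $N\geq2$ and for $h\to0$,

$$
\sup\zeta_N=c_Nh+o(h), \tag{10}
$$

where the supremum is over all mixtures with $\rho=e^{2h}$. The damping ratio of the least damped mode can thus be of first order in the frequency mismatch. For three components its largest value is asymptotically $(\ln\rho)/\sqrt3$.

## IV. Two and three components

We denote by $\rho_N$ the infimum of $\rho$ over the completely overdamped $N$-component mixtures. In this Section the frequencies are in increasing order, and $\omega_g$ is their geometric mean.

For two components, complete overdamping is possible if and only if

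$$
\omega_2-\omega_1\ge2\omega_g, \tag{11}
$$

so that $\rho_2=3+2\sqrt2$, the value that appears in Ref. [11]. For three components the conditions

$$
A\equiv\frac{\omega_2+\omega_3-\omega_1}{\omega_g}\ge3,\qquad
A'\equiv\omega_g\left(\frac1{\omega_1}+\frac1{\omega_2}-\frac1{\omega_3}\right)\ge3 \tag{12}
$$

are necessary. When both hold strictly, there is an open region of masses and drag coefficients with six distinct real roots.

We will use two simple operations.

*Inversion.* Replacing $(D,\Omega)$ by $(\Omega^{-1}D\Omega^{-1},\Omega^{-1})$ preserves admissibility, sends $z$ to $1/z$, and exchanges $A$ and $A'$.

*Addition of an impurity.* Suppose that all roots are real and simple. Add a component with mass $M$ and any frequency $\omega$, coupled to one of the others with $w=\kappa\omega M$, where $\kappa>2$. As $M\to0$, the roots tend to the old ones and to those of $z^2-\kappa\omega z+\omega^2$. For generic $\kappa$ and small $M$ they are again all real and simple.

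### A. Necessary conditions

Let $r=N$, so that $X$ is real with positive eigenvalues. By (a), the unit vector $v\propto F^{1/2}u$ satisfies $v^TXv=0$. The matrix $(1-2vv^T)X$ then has the same trace and the same singular values $\sigma_1\le\dots\le\sigma_N$ as $X$, but a negative determinant.

In its polar decomposition $OP$, the orthogonal factor $O$ has an eigenvalue $-1$, so that $\mathrm{tr}\,O\le N-2$. Applying the inequality of arithmetic and geometric means to the eigenvalues of $X$, we find

$$
N\omega_g\le\mathrm{tr}\,X=\sigma_1\,\mathrm{tr}\,O+\mathrm{tr}[O(P-\sigma_1)]\le\sum_j\sigma_j-2\sigma_1 . \tag{13}
$$

For $N=2$ this gives Eq. (11). For $N=3$, property (b) gives $\sigma_1\ge\omega_1$, $\sigma_3\le\omega_3$ and $\sigma_2\sigma_3\le\omega_2\omega_3$. These imply $\sigma_2+\sigma_3\le\omega_2+\omega_3$: this is clear if $\sigma_3\le\omega_2$, and otherwise it follows from $\sigma_3+\omega_2\omega_3/\sigma_3\le\omega_2+\omega_3$. Hence $A\ge3$, and inversion gives $A'\ge3$.

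### B. Completely overdamped mixtures

Let $\Lambda=\mathrm{diag}(-\omega_1,\omega_2,\dots,\omega_N)$, and let $e$ be a unit vector with positive entries such that $e^T\Lambda e=0$. We set

$$
Z=(1-2ee^T)\Lambda,\qquad D=Z+Z^T. \tag{14}
$$

Then $De=0$, and $D_{\alpha\gamma}=-2e_\alpha e_\gamma(\Lambda_\alpha+\Lambda_\gamma)\le0$ for $\alpha\neq\gamma$. Thus $D$ is admissible, with $M_\alpha\propto e_\alpha^2$. Moreover,

$$
Q(z)=(z-Z)^T(z-Z),\qquad \det Z=\omega_g^N,\qquad\mathrm{tr}\,Z=\mathrm{tr}\,\Lambda .
$$

It is therefore enough to make the eigenvalues $z_j$ of $Z$ real.

If the $z_j$ are also distinct, replacing $D$ by $(1+\epsilon)D$ with a small $\epsilon>0$ gives $2N$ simple real roots. Indeed, $Q(z_j)$ acquires the expectation value $-2\epsilon z_j^2$ in the corresponding unit eigenvector of $Z$, while $Q$ stays positive definite at fixed points on either side of each $z_j$. Simple real roots persist under small changes of all the parameters.

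For $N=2$, the eigenvalues of $Z$ are real when Eq. (11) holds, and distinct when it holds strictly.

Now let $N=3$ and $A,A'>3$. If $\rho>3+2\sqrt2$, that is $\sinh h>1$, we add the component 2 as an impurity to the other two. Suppose then that $\sinh h\le1$. We take $\omega_g=1$ and, using inversion if needed, $y\equiv\sqrt{\omega_2}\le1$. Since $\omega_{1,3}=e^{\mp h}/y$,

$$
A=y^2+\frac{2\sinh h}{y},\qquad A'-A=\left(\frac1y-y\right)\left(\frac1y+y-2\sinh h\right). \tag{15}
$$

The condition $A>3$ forces $y<1$, and hence $A'>A$.

The allowed triples $(e_1^2,e_2^2,e_3^2)$ form an open segment. At the end where $e_2=0$, the quantity $\mathrm{tr}\,Z^{-1}=\mathrm{tr}\,\Lambda^{-1}-2e^T\Lambda^{-1}e$ equals $A'$. At the end where $e_3=0$, it equals

$$
\omega_1^{-1}+\omega_3^{-1}-\omega_2^{-1}<2y\cosh h<3<A .
$$

At some interior point, therefore, $\mathrm{tr}\,Z^{-1}=A$. There the characteristic polynomial of $Z$ is $(z-1)[z^2-(A-1)z+1]$, which has three distinct positive roots, as required.

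### C. The threshold for three components

With the same normalization, $\omega_2\ge\omega_1$ means $e^{-h/3}\le y\le1$. The condition $A\ge3$ then gives

$$
2\sinh h\ge3y-y^3\ge3e^{-h/3}-e^{-h},
$$

that is $\rho\ge3\sqrt3$. Conversely, for $\omega_1=\omega_2$ both inequalities (12) are strict as soon as $\rho>3\sqrt3$. We conclude that

$$
\rho_3=3\sqrt3\simeq5.20, \tag{16}
$$

which is lower than $\rho_2\simeq5.83$. The threshold is attained by Eq. (14) with $\omega_1:\omega_2:\omega_3=1:1:3\sqrt3$ and $M_1:M_2:M_3=(11+6\sqrt3):(11-6\sqrt3):4$. In this case all six roots equal $\omega_g$.

As an application, consider the $^6$Li-$^6$Li-$^{40}$K mixture of Ref. [7]. If all atoms feel the same potential, then $\rho\simeq\sqrt{40/6}\simeq2.6$, and no choice of populations or scattering lengths gives six real roots. At this ratio Eq. (9) guarantees an oscillating mode for all $N\le10$, since then $c_N<2$ and $e^{\pi/3}>2.8$.

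## V. Many components

The threshold tends to one as the number of components grows, but very slowly. For every $N\ge4$,

$$
\frac{\pi^2}{2\ln(36N)}\le\ln\rho_N\le\frac{\pi^2}{2\ln(N/3)}. \tag{17}
$$

### A. Lower bound

Setting $\zeta_N=1$ in Eq. (9) gives $\ln\rho_N\ge\pi/(1+c_N)$. From $\cot x\le1/x$ we obtain

$$
c_N\le\frac4\pi\sum_{j\le N/2}\frac1{2j-1}\le\frac2\pi(\ln N+2).
$$

Since $e^{2+\pi/2}<36$, we have $1+c_N\le(2/\pi)\ln(36N)$, and the lower bound follows.

### B. Upper bound

Let $N=2n+1\ge9$. We consider a central component of frequency $1$ that interacts with all the others, which do not interact among themselves. Of these, $n$ have frequency $e^{h}$ and $n$ have frequency $e^{-h}$. Writing $z=e^\sigma$ and $D=2\Omega^{1/2}B\Omega^{1/2}$, Eq. (3) becomes

$$
\det[\cosh(\sigma-\ln\Omega)-B]=0.
$$

We give the central component the diagonal entry $b$ in $B$. The $j$-th member of each group has the diagonal entry $\cos\theta_j$, with $0<\theta_1<\dots<\theta_n<\pi$, and the coupling $-\beta_j<0$ to the central component. The determinant is then

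$$
U(\sigma+h)\,U(\sigma-h)\,R(\sigma),\qquad R(\sigma)\equiv\cosh\sigma-b-G(\sigma+h)-G(\sigma-h), \tag{18}
$$

where

$$
U(\sigma)=\prod_{j=1}^n(\cosh\sigma-\cos\theta_j),\qquad G(\sigma)=\sum_{j=1}^n\frac{\beta_j^2}{\cosh\sigma-\cos\theta_j}.
$$

We require the determinant to equal

$$
V(\sigma)=\prod_{l=1}^N(\cosh\sigma-1-l\epsilon),
$$

with $\epsilon>0$ so small that $1+N\epsilon<\cosh h$. All $2N$ roots $z$ are then positive and simple.

Matching the residues of $R(\sigma)$ and of $V(\sigma)/[U(\sigma+h)U(\sigma-h)]$ at $\sigma=h+i\theta_j$ gives

$$
\beta_j^2=-\frac{V(h+i\theta_j)}{U(2h+i\theta_j)\prod_{k\ne j}(\cos\theta_j-\cos\theta_k)}. \tag{19}
$$

The product has the sign $(-1)^{j-1}$. The right-hand side is therefore positive if

$$
\Psi(\theta_j)=\pi j\quad(j=1,\dots,n),\qquad\Psi(\theta)\equiv\arg\frac{V(h+i\theta)}{U(2h+i\theta)}, \tag{20}
$$

where the argument is continuous in $\theta$ and $\Psi(0)=0$.

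When Eqs. (19) and (20) hold, the residues at the other poles $\pm h\pm i\theta_j$ match by conjugation and parity. The difference of the two functions is then a bounded rational function of $e^\sigma$. It is thus a real constant, which we cancel by the choice of $b$.

Equations (20) have the form of the Bethe equations of the XXZ chain, and we analyze them with the Fourier method familiar from that problem [13]. Let

$$
h_*=\frac{\pi^2}{4\ln(2N/5)},
$$

and fix $0<h_0<h_*$ with $(1+c_N)h_0<\pi/2$. In Appendix D we prove two facts for sufficiently small $\epsilon$:

- There is a connected set of solutions $(h,\theta_1,\dots,\theta_n)$ of Eqs. (20) on which $h$ ranges over $[h_0,h_*]$.
- Every solution with $h=h_*$ has $\theta_n>\pi/2$.

It remains to impose momentum conservation. At $h=h_*$ the matrix $B$ has a negative diagonal entry, so its lowest eigenvalue is negative. At $h=h_0$ it is positive definite, by (a) and Eq. (6) with $\vartheta=0$. Here we use the fact that Appendix A requires only that $D$ be real symmetric and that the real roots be positive.

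By continuity, the lowest eigenvalue of $B$ vanishes somewhere on the connected set. By the Perron-Frobenius theorem its eigenvector has positive entries, so $D$ is admissible there. We obtain a mixture with $2N$ simple real roots and $\ln\rho\le2h_*$.

For even $N\ge10$ we add one impurity and use $2(N-1)/5\ge N/3$. For $4\le N\le8$ the upper bound in Eq. (17) exceeds $\ln\rho_2$, and it suffices to add impurities to a two-component mixture. This completes the proof of Eq. (17).

These mixtures have $\zeta_N=1$ and $d_N=0$. Hence, for $k\ge4$, the coefficient $1+c_k\le(2/\pi)\ln(36k)$ in Eqs. (7) and (8) cannot be replaced by any number smaller than $(2/\pi)\ln(k/3)$.

## VI. Conclusions

We have extended the classification of dipole oscillations by real eigenvalues to mixtures with any number of components and arbitrary trapping frequencies. The spectrum of the drag matrix fixes the number of overdamped modes, except when one of its eigenvalues falls in the window left by Eq. (8). This window closes as the frequencies become equal.

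Unequal frequencies alone do not allow all oscillations to disappear. Two components need a frequency ratio of at least $3+2\sqrt2$, and three need at least $3\sqrt3$. In general, the least number of components $N_*$ that can be completely overdamped with a ratio not exceeding $\rho$ satisfies

$$
\tfrac1{36}\,e^{\pi^2/(2\ln\rho)}\le N_*\le3\,e^{\pi^2/(2\ln\rho)}+1 .
$$

The exact value of $\rho_N$ for $N\ge4$ remains open.

These results are exact for the center of mass equations (1); corrections to the Gaussian ansatz were not considered. The necessary conditions use only the symmetry and positivity of the drag and the conservation of momentum. They therefore apply to any mixture described by Eq. (1), whatever its statistics and cross sections.

## Appendix A: Construction of the matrix $X$

We assume only that $D$ is real symmetric and that the real roots of Eq. (3) are positive.

*Factorization.* This first step is due to Krein and Langer [14], and we include its proof. The operator $C(x,y)=(y,\,Dy-\Omega^2x)$ has the roots $z$ as eigenvalues. It is self-adjoint for the form

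$$
[\xi,\xi']=x^\dagger Dx'-x^\dagger y'-y^\dagger x',\qquad\xi=(x,y),
$$

because $[\xi,C\xi']=x^\dagger\Omega^2x'-y^\dagger y'$. The form has signature $(N,N)$.

An operator that is self-adjoint for a non-degenerate form of signature $(p,q)$ has a $p$-dimensional invariant subspace on which the form is non-negative and all eigenvalues have $\mathrm{Im}\,z\ge0$. This follows by induction on the dimension. The spectrum is symmetric under conjugation, so there is an eigenvector $\xi$ with $\mathrm{Im}\,z\ge0$, and there are three cases:

- If $[\xi,\xi]>0$, we add $\xi$ to the subspace found in $\xi^\perp$, which has signature $(p-1,q)$.
- If $[\xi,\xi]<0$, we take the subspace found in $\xi^\perp$, which has signature $(p,q-1)$.
- If $[\xi,\xi]=0$, we take the preimage of the subspace found in $\xi^\perp/\xi$, which has signature $(p-1,q-1)$.

If all roots are real, the whole construction can be done over the real numbers, which gives (d).

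Suppose that the subspace obtained for $C$ contains $\xi=(0,y)$. Then $[\xi,\xi]=0$, and the Schwarz inequality gives $0=[\xi,C\xi]=-|y|^2$. The subspace is therefore a graph $y=Zx$. Its non-negativity and invariance read

$$
S\equiv D-Z-Z^\dagger\ge0,\qquad\Omega^2=Z^\dagger Z+SZ, \tag{A1}
$$

and hence $Q(z)=(z-Z^\dagger-S)(z-Z)$.

By Eq. (A1), $SZ$ is Hermitian, so $Z$ leaves $\ker S$ invariant. In the decomposition $\ker S\oplus\mathrm{ran}\,S$ we have $S=0\oplus S_2$, and $Z$ is block upper triangular with diagonal blocks $Z_1$ and $Z_2$.

Since $S_2>0$ and $S_2Z_2$ is Hermitian, both $Z_2$ and $Z_2+S_2$ have real spectrum. The roots with $\mathrm{Im}\,z>0$ are therefore exactly the non-real eigenvalues of $Z_1$, with their multiplicities. All other eigenvalues of $Z$ are real roots and hence positive. In particular, $S_2Z_2>0$.

*Definition of $X$.* Set $Y=Z+S/2$. Then

$$
D=Y+Y^\dagger,\qquad Y^\dagger Y=\Omega^2+S^2/4,\qquad SY=Y^\dagger S .
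$$

The matrices $a=Y\Omega^{-1}$ and $b=S\Omega^{-1}/2$ thus satisfy $(a-b)^\dagger(a+b)=1$, and so also $(a+b)(a-b)^\dagger=1$. The Hermitian and anti-Hermitian parts of the last identity give

$$
aa^\dagger=1+\tfrac14S\Omega^{-2}S\equiv F^2,\qquad ab^\dagger=ba^\dagger. \tag{A2}
$$

We take the positive root $F=1\oplus F_2\ge1$ and define $X=F^{-1/2}YF^{-1/2}$. Property (a) is immediate.

*Eigenvalues.* The lower diagonal block of $Y$ is $LS_2$, where $L=S_2^{-1}(S_2Z_2)S_2^{-1}+1/2>0$. The lower diagonal block of $ab^\dagger$ is $2L(F_2^2-1)$. It is Hermitian by Eq. (A2), so $L$ commutes with $F_2$.

Now $X$ is similar to $F^{-1}Y$, which is block triangular with diagonal blocks $Z_1$ and $(F_2^{-1}L)S_2$. The latter is a product of two positive definite matrices and has positive spectrum. This proves (c).

*Singular values.* Let $X_t=F^{t-1}YF^{-t}$, so that $X=X_{1/2}$. Since $F^{-1}a$ is unitary, $X_0=(F^{-1}a)\Omega$ has the singular values $\omega_\alpha$. This also gives $|\det X|=\det\Omega$. From Eq. (A2),

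$$
\omega_{\min}^2F^2\le\Omega^2+S^2/4=Y^\dagger Y\le\omega_{\max}^2F^2,
$$

so the singular values of $X_1=YF^{-1}$ also lie in $[\omega_{\min},\omega_{\max}]$. Imaginary powers of $F$ are unitary. The Hadamard three-lines theorem, applied to $X_t$ and $X_t^{-1}$ on $0\le\mathrm{Re}\,t\le1$, then gives $\|X\|\le\omega_{\max}$ and $\|X^{-1}\|\le1/\omega_{\min}$. This proves (b).

## Appendix B: Rotation by a triangular matrix

For a $k\times k$ matrix $H$, let $\tilde H_{ll'}=\mathrm{sgn}(l'-l)H_{ll'}$. We need the known bound

$$
\|\tilde H\|\le c_k\|H\| \tag{B1}
$$

of Mathias [15], whose logarithmic growth goes back to Kahan [16]. To derive it, set $\varphi_j=(2j-1)\pi/k$. Then

$$
\sum_{l=1}^{k-1}e^{-il\varphi_j}=-i\cot\frac{\varphi_j}2,\qquad
\mathrm{sgn}\,l=-\frac ik\sum_{j=1}^k\cot\frac{\varphi_j}2\,e^{il\varphi_j}\quad(|l|<k). \tag{B2}
$$

Thus $\tilde H$ is a combination of unitary conjugates of $H$, with coefficients whose moduli add up to $c_k$.

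To prove Eq. (6), choose units with $\omega_{\min}\omega_{\max}=1$. In a Schur basis $X=\Phi T$, where $T$ is upper triangular with positive diagonal and $\Phi=\mathrm{diag}(e^{i\vartheta_l})$, with $0\le\vartheta_l\le\vartheta$. We have $T^\dagger T=e^{2H}$, with $H$ Hermitian and $\|H\|\le h$.

Let $T_t$ be the upper triangular Cholesky factor of $e^{2tH}$, which joins $T_0=1$ to $T_1=T$. (Related estimates of Cholesky factors are found in Ref. [17].) We can write $T_t=W_te^{tH}$ with $W_t$ unitary.

The matrix $K=\dot T_tT_t^{-1}$ is upper triangular with real diagonal. Differentiating $T_t^\dagger T_t=e^{2tH}$ gives $K+K^\dagger=2H_t$, where $H_t=W_tHW_t^\dagger$. Hence

$$
K=H_t+\tilde H_t,\qquad\|K\|\le(1+c_k)h. \tag{B3}
$$

The direction of $T_tx$ turns with angular velocity at most $\|K\|$, and $\Phi$ turns any vector by at most $\vartheta$. The triangle inequality for angles gives Eq. (6).

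## Appendix C: Nearly equal trapping frequencies

*Upper bound in Eq. (10).* We use the notation of Appendix B with $k=N$. All error terms depend only on $N$ and $h$. By Eq. (B3), $T-1=O(h)$, and $T^\dagger T=e^{2H}$ then gives $T-1=H+\tilde H+O(h^2)$.

The unit vector $v\propto F^{1/2}u$ satisfies $\mathrm{Re}\,v^\dagger Xv=0$, so that

$$
\zeta_N\le\sum_l|v_l|^2\cos\vartheta_l=-\mathrm{Re}\,(\Phi^\dagger v)^\dagger(T-1)v=O(h). \tag{C1}
$$

On $[0,\pi/2]$ one has $|e^{-i\vartheta}+i|^2=2(1-\sin\vartheta)\le2\cos\vartheta$. It follows that $\Phi^\dagger v=-iv+O(h^{1/2})$. We insert this in Eq. (C1). The term with $H$ drops out because $v^\dagger Hv$ is real, and Eq. (B1) gives $\zeta_N\le c_Nh+O(h^{3/2})$.

*A mixture that attains the bound.* Let $\varphi_\alpha=(2\alpha-1)\pi/N$ and $\varepsilon_\alpha=\mathrm{sgn}\cot(\varphi_\alpha/2)$. Consider the orthonormal vectors

$$
f_\alpha(l)=N^{-1/2}e^{i(l+1/2)\varphi_\alpha},\qquad l=0,\dots,N-1,
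$$

and the Hermitian matrices $E=\sum_\alpha\varepsilon_\alpha f_\alpha f_\alpha^\dagger$ and $\Theta=i\tilde E$. The matrix $\Theta+iE$ is upper triangular with imaginary diagonal, so its eigenvalues are purely imaginary.

To compute $\Theta$ in the basis $f_\alpha$, note that any $N$-th root of unity $\xi\ne1$ satisfies

$$
\sum_{l'}\mathrm{sgn}(l'-l)\,\xi^{l'}=\frac{\xi^l(1+\xi)-2}{1-\xi}.
$$

For $\alpha\ne\gamma$, this shows that only the terms $\varepsilon_\alpha$ and $\varepsilon_\gamma$ of $E$ contribute to $f_\alpha^\dagger\Theta f_\gamma$, and it gives the coefficient of $\varepsilon_\alpha$. The coefficient of $\varepsilon_\gamma$ is the opposite, since $E=1$ would give $\Theta=0$. The result is

$$
f_\alpha^\dagger\Theta f_\gamma=\frac{\varepsilon_\alpha-\varepsilon_\gamma}{N\sin[(\varphi_\gamma-\varphi_\alpha)/2]}\ge0. \tag{C2}
$$

For the constant vector $e(l)=N^{-1/2}$, Eq. (B2) gives $e^\dagger\Theta e=c_N$. Since $\|\Theta\|\le c_N$, we have $\Theta e=c_Ne$. The components $f_\alpha^\dagger e=[iN\sin(\varphi_\alpha/2)]^{-1}$ are positive up to a common phase.

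In the basis $f_\alpha$, the matrix $D=2h(c_N-\Theta)$ is therefore admissible, with $M_\alpha\propto1/\sin^2(\varphi_\alpha/2)$. Taking $\omega_\alpha=e^{h\varepsilon_\alpha}$ and $z=i+hy$, we find

$$
Q=2ih\,[\,y-c_N+(\Theta+iE)^\dagger\,]+O(h^2).
$$

Thus $N$ roots tend to $i$ with $\mathrm{Re}\,z=c_Nh+o(h)$, and the other $N$ are their conjugates. This proves Eq. (10).

## Appendix D: Solutions of Eqs. (20)

*Existence.* We take $1+N\epsilon<\cosh h_0$. Let $\Sigma$ be the simplex $0\le\theta_1\le\dots\le\theta_n\le\pi$. The functions $g_j=\Psi(\theta_j)-\pi j$ are continuous on $[h_0,h_*]\times\Sigma$. One always has $\Psi(0)=0$ and $\Psi(\pi)=(N-n)\pi=(n+1)\pi$.

Consider the map that sends $\theta$ to the point of $\Sigma$ nearest to $\theta-g$. At a fixed point, $g\cdot(\theta'-\theta)\ge0$ for all $\theta'\in\Sigma$. Take a maximal group of equal coordinates $\theta_j=\dots=\theta_k=t$.

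- If $t<\pi$, we can increase $\theta_k$, so $\Psi(t)\ge\pi k$. This excludes $t=0$.
- If $t>0$, we can decrease $\theta_j$, so $\Psi(t)\le\pi j$. This excludes $t=\pi$.

Both inequalities therefore hold, which forces $j=k$ and $g_j=0$. Every fixed point is thus an interior solution of Eqs. (20).

Browder's theorem [18] states that, for a continuous family of maps of a compact convex subset of $\mathbb R^n$ into itself, indexed by a closed interval, the set of pairs (parameter, fixed point) has a connected component projecting onto the whole interval. This gives the connected set used in Section V.

*Position of $\theta_n$.* Let $h=h_*$. For $\mathrm{Re}\,\sigma>h$ and $0<\mathrm{Im}\,\sigma<\pi$, the terms $\cosh\sigma$ and $-G(\sigma\pm h)$ in Eq. (18) have positive imaginary part. Hence $0<\arg R<\pi$ in this region.

Define

$$
R_0(\sigma)=\frac{(\cosh\sigma-1)^N}{U(\sigma+h)\,U(\sigma-h)}.
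$$

The ratio $R_0/R=(\cosh\sigma-1)^N/V(\sigma)$ does not depend on the $\theta_j$, and it tends to $1$ uniformly in this region as $\epsilon\to0$. The boundary value $\eta(\theta)=\arg R_0(h+0+i\theta)-\theta$ therefore obeys

$$
-\theta-o(1)\le\eta(\theta)\le\pi-\theta+o(1),\qquad0<\theta<\pi, \tag{D1}
$$

where $o(1)$ refers to $\epsilon\to0$. We extend $\eta$ as an odd periodic function, $\eta=\sum_{m\ge1}\eta_m\sin m\theta$.

For $\mathrm{Re}\,\sigma>0$ we have the expansion

$$
\ln[2(\cosh\sigma-\cos\theta)]=\sigma-2\sum_{m\ge1}\frac{e^{-m\sigma}\cos m\theta}{m}.
$$

With $p_m=\sum_j\cos m\theta_j$, it gives $\eta_m=(2/m)\,e^{-mh}(N-2p_m\cosh mh)$. Equivalently,

$$
\frac{2p_m}{m}=\frac{N}{m\cosh mh}-\eta_m+\frac{\eta_m}{1+e^{2mh}}. \tag{D2}
$$

The sequence $1/(1+e^{2mh})$, $m\ge0$, is convex and decreases to zero. It is thus the sequence of Fourier coefficients of an even non-negative kernel $J$ [19], whose total weight is $1/2$. By Eq. (D1), $|J*\eta|\le\pi/2+o(1)$.

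The number $\nu(\theta)$ of $\theta_j$ below $\theta$ satisfies $\pi\nu(\theta)=n\theta+\sum_m(2p_m/m)\sin m\theta$. Suppose that $\theta_n\le\pi/2$, so that $\nu=n$ for $\theta>\pi/2$. For almost all such $\theta$, Eq. (D2) then gives

$$
NI(\theta)=\frac{\pi-\theta}2-\eta(\theta)+(J*\eta)(\theta),\qquad
I(\theta)\equiv\frac{\pi-\theta}{2}-\sum_{m\ge1}\frac{\sin m\theta}{m\cosh mh}.
$$

Letting $\theta\to\pi/2$ and using Eq. (D1), we obtain

$$
NI(\pi/2)\le5\pi/4+o(1). \tag{D3}
$$

On the other hand, $I(\pi)=0$, and Poisson summation gives

$$
-I'(\theta)=\frac{\pi}{2h}\sum_{l\in\mathbb Z}\mathrm{sech}\frac{\pi(\theta+2\pi l)}{2h}.
$$

We keep the terms $l=0,-1$ and set $\delta=e^{-\pi^2/4h_*}=5/(2N)$. For $N\ge9$ this yields

$$
NI(\pi/2)\ge2N(\arctan\delta-\arctan\delta^3)\ge5\left(1-\tfrac43\delta^2\right)>4>\frac{5\pi}4 .
$$

This contradicts Eq. (D3) for small $\epsilon$. Hence $\theta_n>\pi/2$.
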